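\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Boundary Harnack by one induction]{The Boundary Harnack Principle with Right Hand Side\\ (a proof by one induction)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the boundary Harnack principle of Allen and Shahgholian for equations with a right hand side in Lipschitz domains. The proof is one induction, driven by the mean value inequality, and it uses neither blow-ups nor the standard boundary Harnack principle. It covers the full range of exponents, and it applies to divergence form operators with measurable coefficients and lower order terms.
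\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $u$ and $v$ be positive harmonic functions in a Lipschitz domain which vanish on a common piece of the boundary and agree at one interior point. The standard boundary Harnack principle \cite{An,Da,Wu} says that
\[
 C^{-1}v\le u\le Cv
\]
near that piece. Whether this survives a right hand side depends on the shape of the domain. In the plane sector $\{x_2>L|x_1|\}$, the positive harmonic function $u$ with zero boundary values has degree $\alpha_1=\pi/(2\operatorname{arccot}L)$. Compare it with
\[
 v(x)=x_2^2-L^2x_1^2,\qquad \Delta v=2(1-L^2).
\]
If $L<1$, then $\alpha_1<2$ and $v/u$ is bounded near the vertex. If $L>1$, then $v$ is superharmonic, $\alpha_1>2$, and $v/u$ is unbounded.

In general two quantities compete. Write $d$ for the distance to the boundary and $\alpha_1$ for the degree belonging to an interior cone.
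\begin{itemize}
\item[1)] A positive harmonic function is at least a multiple of $d^{\alpha_1}$.
\item[2)] On a ball of radius comparable to $d$, a right hand side of size $d^\gamma$ changes a solution by about $d^{2+\gamma}$.
\end{itemize}
Allen and Shahgholian \cite{AS} proved that the principle holds when the second quantity is of higher order, that is, when $2-\alpha_1+\gamma>0$. They also showed that this condition is sharp.

\subsection{Main Result}
We give a new proof of their theorem. The idea is to prove
\begin{equation}\label{e:idea}
 v\le tu+m
\end{equation}
for smaller and smaller constants $m$, while $t$ stays bounded. Suppose \eqref{e:idea} holds with $m\approx s^{1+\eps}$. Where $u\ge s$, the error $m$ disappears if we raise $t$ by about $s^\eps$. Where $u<s$ we are close to the boundary, and averaging $(v-tu)^+$ over a ball that sticks out of the domain reduces $m$ by a fixed factor. The right hand side adds $Cd^{2+\gamma}\le Cs^{1+\eps}$ to this average, which is affordable. Thus $s$ decreases geometrically, and the increments of $t$ are summable.

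This induction is Lemma \ref{l:ind}. We first show it at work in a cone (Theorem \ref{t:cone}). The main result, for Lipschitz domains, is Theorem \ref{t:main}, and its version for divergence form operators is Theorem \ref{t:gen}. These correspond to Theorems 2.1, 3.10 and 4.7 of \cite{AS}.\footnote{Numbers refer to the arXiv version. See Remark \ref{r:x0} for the position of the normalization point.} In the last one, the condition $\gamma>-2/n$ of \cite{AS} is relaxed to $\gamma>-1$.

Apart from the mean value inequality, the proof of Theorem \ref{t:main} uses only the maximum principle and the interior Harnack inequalities. The standard boundary Harnack principle comes out as the special case in which there is no right hand side. We do not revisit the H\"older estimate for $v/u$ or the applications in \cite{AS}.

\subsection{Related results}
The proof in \cite{AS} is by contradiction. It combines blow-ups, a selection lemma for divergent series, Liouville theorems with a logarithmic loss, and the standard principle. Allen, Kriventsov and Shahgholian \cite{AKS} later gave a much shorter direct argument, which also handles nonlinear equations. They replace $u$ and $v$ by solutions of the homogeneous equation along a superexponential sequence of scales. At each scale they invoke the standard principle, in the strong form of a H\"older estimate for quotients.

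Ros-Oton and Torres-Latorre \cite{RT} treat right hand sides in $L^q$, $q>n$, when the Lipschitz constant is small. They build on the short proof of the standard principle by De Silva and Savin \cite{DS}. That proof carries two bounds from one scale to the next, one by a Harnack chain and the other by an iterated growth lemma. Our induction carries only \eqref{e:idea}, and each step takes one average. It needs no replacement, no homogeneous theory, and no smallness.

The ingredients have clear precedents. The induction is a variant of the box argument of Bass and Burdzy \cite{BB}, in the analytic form due to Aikawa \cite{Ai}. There, harmonic measure is bounded by a Green function, by passing through the level sets of the latter on balls that shrink by summable amounts. Growth lemmas for a difference $v-tu$ are used by Safonov \cite{Sa}, in \cite{DS,RT}, and in the axiomatic treatment of Hara \cite{Ha1}. For $p$-harmonic functions, Hara \cite{Ha2} runs a De Giorgi energy iteration on $(v-tu)^+$ with increasing $t$. Our contribution is the observation that, with the induction hypothesis written as \eqref{e:idea}, the additive error absorbs the right hand side in the whole range $2-\alpha_1+\gamma>0$.

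The two a priori bounds that we need are standard, and we include their proofs. The lower bound uses the cone barrier, as in \cite{AS}. The upper bound is Carleson's estimate (see \cite{CFMS}), which we prove with the weighted maximum familiar from Safonov's work \cite{Sa}.

\section{Boundary Harnack in Cones}\label{s:cone}

Throughout, $n\ge2$, and inequalities for $\Delta$ are meant in the sense of distributions. Solutions are continuous up to the part of the boundary on which they vanish.

Let $\C$ be an open cone with vertex $0$ whose cross section is a connected $C^{1,\beta}$ domain of $\mathbb S^{n-1}$ with nonempty boundary. The first Dirichlet eigenfunction $f_1$ of the cross section gives a positive harmonic function $U=|x|^{\alpha_1}f_1(x/|x|)$, with $\alpha_1>0$, which vanishes on $\partial\C$.

\begin{theorem}\label{t:cone}
Let $2-\alpha_1+\gamma>0$ and $x^0\in\C\cap B_1$. Suppose that $u=v=0$ on $\partial\C\cap B_1$ and that
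\[
 u>0,\qquad \Delta u=0,\qquad v\le C_0,\qquad \Delta v\ge-C_0|x|^\gamma\qquad\text{in }\C\cap B_1,
\]
where $C_0>0$. Then, with $C$ depending only on $\C$, $\gamma$ and $x^0$,\footnote{In \cite{AS} the bound is written with $v(x^0)$ in place of $C_0$. The two forms agree when $v(x^0)>0$ and $C$ may depend on $C_0/v(x^0)$.}
\[
 \frac{v}{u}\le C\,\frac{C_0}{u(x^0)}\qquad\text{in }\C\cap B_{1/2}.
\]
\end{theorem}

We need two lemmas. They are all that the later sections use from this one. The first involves no differential equation.

\begin{lemma}\label{l:ind}
Let $D\subset\R^n$, $0<\theta<1$ and $K,\eps>0$. Let $u,v,r$ be functions on $D\cap B_{3/4}$ with $u>0$, $v\le K$ and $0<r\le Ku^\eps$. Suppose that
\begin{equation}\label{e:step}
 (v-tu)(x)\le\theta\sup_{D\cap B_{r(x)}(x)}(v-tu)^++Ku(x)^{1+\eps}
\end{equation}
for all $t\ge0$ and all $x\in D$ with $\overline{B_{r(x)}(x)}\subset B_{3/4}$. Then $v\le Cu$ in $D\cap B_{1/2}$, where $C$ depends only on $\theta$, $K$ and $\eps$.
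\end{lemma}

\begin{proof}
Choose $q\in(0,1)$ with $q^{1+\eps}>\theta$, and put
\[
 s_k=s_0q^k,\qquad R_k=\frac12+K\sum_{j\ge k}s_j^\eps,\qquad t_k=A\sum_{0\le j<k}s_j^\eps.
\]
Here $s_0$ is fixed by $R_0=3/4$, and $A$ is so large that $As_0^{1+\eps}\ge K$ and $\theta A+K\le q^{1+\eps}A$. We claim that
\begin{equation}\label{e:claim}
 v\le t_ku+As_k^{1+\eps}\qquad\text{in }D\cap B_{R_k}.
\end{equation}
This holds for $k=0$. Assume it for $k$, and let $x\in D\cap B_{R_{k+1}}$. If $u(x)\ge s_k$, then
\[
 v(x)\le t_ku(x)+As_k^\eps u(x)=t_{k+1}u(x).
\]
If $u(x)<s_k$, then $r(x)\le Ks_k^\eps=R_k-R_{k+1}$. So $\overline{B_{r(x)}(x)}\subset B_{R_k}$, and \eqref{e:step} gives
\[
 v(x)-t_ku(x)\le(\theta A+K)s_k^{1+\eps}\le As_{k+1}^{1+\eps}.
\]
In both cases \eqref{e:claim} holds at $x$ for $k+1$. Since $t_k\le A/(4K)$ and $s_k\to0$, the lemma follows.
\end{proof}

Hypothesis \eqref{e:step} will come from the mean value inequality, in the following form.

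\begin{lemma}\label{l:mean}
Let $D$ be open, $x\in D$ and $B=B_r(x)$. Let $f\ge0$ be continuous in $D\cap B$, with $\int_{D\cap B_s(x)}f\le F|B_s|$ for $0<s\le r$. If $w\in C(\overline D\cap\overline B)$ satisfies $\Delta w\ge-f$ in $D\cap B$ and $w=0$ on $\partial D\cap B$, then
\[
 w(x)\le\frac{|D\cap B|}{|B|}\sup_{D\cap B}w^++Fr^2.
\]
\end{lemma}

\begin{proof}
Extend $w^+$ and $f$ by zero to $B$, and let $P\ge0$ be the Green potential of $f$ in $B$. The upper semicontinuous function $w^+-P$ is subharmonic in $B$. Indeed, it equals the subharmonic function $w-P$ on the open set $\{w^+>0\}$, and at every other point the subharmonic function $-P$ touches it from below. Hence $w(x)\le\fint_Bw^++P(x)$. Finally,
\[
 P(x)=\int_0^r\frac1{|\partial B_s|}\int_{B_s(x)}f\,dy\,ds\le\frac{Fr^2}{2n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cone}]
Normalize $C_0=u(x^0)=1$, and write $d=\dist(x,\partial\C)$ and $\tau=d/|x|\le1$. On $\C\cap\partial B_{3/4}$ we have $u\ge cd$ and $cd\le U\le Cd$. This follows from Harnack's inequality, together with Hopf's lemma and the gradient bound at a $C^{1,\beta}$ boundary \cite{Wi}. By the maximum principle and homogeneity,
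\[
 u\ge cU\ge c|x|^{\alpha_1}\tau\qquad\text{in }\C\cap B_{3/4}.
\]
A fixed fraction of $B_{2d}(x)$ lies outside $\C$. Since $\gamma>-2\ge-n$, the average of $|y|^\gamma$ over $B_s(x)$ is at most $C|x|^\gamma$ for $s\le2|x|$. So Lemma \ref{l:mean} applies to $w=v-tu$ with $r=2d$, and its error term is $Cd^2|x|^\gamma$.

Choose $\eps\in(0,1]$ with $\alpha_1\eps\le1$ and $\alpha_1(1+\eps)\le2+\gamma$. Then
\[
 d=|x|\tau\le Cu^\eps,\qquad d^2|x|^\gamma=|x|^{2+\gamma}\tau^2\le Cu^{1+\eps},
\]
and Lemma \ref{l:ind} gives the result.
\end{proof}

\section{Boundary Harnack in Lipschitz domains}\label{s:lip}

Let $g:\R^{n-1}\to\R$ be Lipschitz with constant $L<M$, let $g(0)=0$, and put
\[
 \Omega_{L,R}=\{(x',x_n)\in B_R:x_n>g(x')\}.
\]
We work in $\Omega=\Omega_{L,R}$ with $1\le R\le2$. As in \cite{AS}, we assume that
\begin{equation}\label{e:top}
 B_1\cap\{x_n>1/4\}\subset\Omega.
\end{equation}
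Let $\Gamma=\partial\Omega\cap B_R$ and $d(x)=\dist(x,\Gamma)$. We write $u\in\mathcal S^+(\Omega,d^\gamma)$ if $u\in C(\Omega\cup\Gamma)$ and
\[
 u\ge0\ \text{ in }\Omega,\qquad -d^\gamma\le\Delta u\le0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma.
\]
Let $u_M$ be the positive homogeneous harmonic function in $\C_M=\{x_n>M|x'|\}$ with zero boundary values and $u_M(e_n)=1$, and let $\alpha_1$ be its degree. Since $\C_M$ lies in a half space, $\alpha_1\ge1$. Thus $2-\alpha_1+\gamma>0$ implies $\gamma>-1$, which we assume from now on.

We record two geometric facts. First, the height $h(x)=x_n-g(x')$ satisfies
\begin{equation}\label{e:dh}
 \frac{h}{\sqrt{1+M^2}}\le d\le|x|\quad\text{in }\Omega,\qquad d\le4h\quad\text{in }\Omega\cap B_{4/5}.
\end{equation}
For the last inequality, note that either $x-h(x)e_n\in\Gamma$ or $h(x)\ge1/5$.

Second, join $x\in\Omega\cap B_{4/5}$ to $e_n/2$ by the polygonal path $\ell_x$ with one corner at $(x',1/2)$. This path lies in $B_{19/20}$. At arc length $s$ from $x$ it has height $h\ge\min\{h(x)+s,1/4\}$, by \eqref{e:top}. Therefore
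\begin{equation}\label{e:path}
 \dist(\ell_x(s),\partial\Omega)\ge c(M)\,(d(x)+s).
\end{equation}
Let $\Omega^\delta$ be the set of points that can be joined to $e_n/2$ by a path in $\Omega$ which keeps distance at least $\delta$ from $\partial\Omega$. By \eqref{e:path}, each $x\in\Omega\cap B_{4/5}$ belongs to $\Omega^{c(M)d(x)}$.

We fix $\delta>0$ and a normalization point $x^0\in\Omega^\delta$. In this section, $c$ and $C$ denote positive constants that depend only on $n$, $M$, $M-L$, $\gamma$ and $\delta$. To apply Lemma \ref{l:ind} we need three things:
\begin{itemize}
\item the averaging inequality behind \eqref{e:step} (Lemma \ref{l:growth});
\item the lower bound $u\ge cd^{\alpha_1}$ (Lemma \ref{l:lower});
\item the upper bound $v\le C$ (Lemma \ref{l:upper}).
\end{itemize}

\begin{lemma}\label{l:growth}
There is $\theta=\theta(n,M)\in(0,1)$ with the following property. Let $w\in C(\Omega\cup\Gamma)$ satisfy $\Delta w\ge-d^\gamma$ in $\Omega$ and $w=0$ on $\Gamma$. If $x\in\Omega$ and $\overline{B_{4d(x)}(x)}\subset B_1$, then
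\[
 w(x)\le\theta\sup_{\Omega\cap B_{4d(x)}(x)}w^++Cd(x)^{2+\gamma}.
\]
\end{lemma}

\begin{proof}
Let $\rho=d(x)=|x-z|$ with $z\in\Gamma$. The set $B_\rho(z)\cap(z-\C_M)$ lies in $B_{2\rho}(x)\setminus\Omega$, so
\begin{equation}\label{e:density}
 |B_{2\rho}(x)\setminus\Omega|\ge\mu|B_{2\rho}|,\qquad\mu=\mu(n,M)\in(0,1).
\end{equation}
On every vertical line $\ell$,
\begin{equation}\label{e:line}
 \int_{\ell\cap\Omega\cap B_{4\rho}(x)}d^\gamma\,dy_n\le C\rho^{1+\gamma}.
\end{equation}
For $\gamma\ge0$ this holds because $d\le5\rho$ in $B_{4\rho}(x)$. For $-1<\gamma<0$ we have $d^\gamma\le Ch^\gamma$, so the integral is at most $C\int_0^{8\rho}t^\gamma\,dt$.

Hence $\int_{\Omega\cap B_s(x)}d^\gamma\le C\rho^\gamma|B_s|$ for $\rho/2\le s\le2\rho$. The same holds for $s<\rho/2$, since then $d$ is comparable to $\rho$ on $B_s(x)$. Now apply Lemma \ref{l:mean} with $r=2\rho$, and take $\theta=1-\mu$.
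\end{proof}

The other two bounds use the interior Harnack and weak Harnack inequalities \cite[Theorems 8.17 and 8.18]{GT}. If $u\in\mathcal S^+(\Omega,d^\gamma)$ and $B_{5\rho}(y)\subset\Omega$, these give
\begin{align}
 \sup_{B_\rho(y)}u&\le C\Big(\inf_{B_\rho(y)}u+\rho\Big),\label{e:H}\\
 \fint_{B_{2\rho}(y)}u&\le C\inf_{B_\rho(y)}u.\label{e:WH}
\end{align}
In \eqref{e:H} we have used that $\rho^2d^\gamma\le\rho\,d^{1+\gamma}\le C\rho$ on $B_{4\rho}(y)$. Inequality \eqref{e:WH} holds for every nonnegative supersolution. If $u(x^0)=1$, it follows that for each $\delta'>0$,
\begin{equation}\label{e:int}
 c(\delta')\le u\le C(\delta')\qquad\text{in }\Omega^{\delta'}.
\end{equation}
To see this, fix $\rho\le\min\{\delta,\delta'\}/5$ so small that \eqref{e:H} forces $u\ge c$ on $B_\rho(x^0)$. Join $x^0$ to a given point of $\Omega^{\delta'}$ by a path at distance at least $5\rho$ from $\partial\Omega$. On this path take a shortest chain of points $y_i$ from one end to the other with $|y_{i+1}-y_i|<\rho$. The balls $B_{\rho/2}(y_{2i})$ are disjoint, so there are at most $C\rho^{-n}$ points. Along the chain, \eqref{e:WH} propagates the lower bound and \eqref{e:H} the upper bound.

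\begin{lemma}\label{l:lower}
If $u\in\mathcal S^+(\Omega,d^\gamma)$ and $u(x^0)=1$, then $u\ge cd^{\alpha_1}$ in $\Omega\cap B_{3/4}$.
\end{lemma}

\begin{proof}
Let $x\in\Omega\cap B_{3/4}$. If $h(x)\ge1/100$, use \eqref{e:int}. Otherwise put $z=x-h(x)e_n$. The truncated cone $T=(z+\C_M)\cap B_{1/50}(z)$ lies in $\Omega\cap B_{4/5}$. At a point $y$ of its spherical cap,
\[
 h(y)\ge(1-L/M)(y_n-z_n)\ge c,
\]
so $u(y)\ge c$ by \eqref{e:int}. The maximum principle gives $u\ge c\,u_M(\cdot-z)$ in $T$. Thus $u(x)\ge c\,h(x)^{\alpha_1}$, and \eqref{e:dh} completes the proof.
\end{proof}

\begin{lemma}\label{l:upper}
If $v\in\mathcal S^+(\Omega,d^\gamma)$ and $v(x^0)=1$, then $v\le C$ in $\Omega\cap B_{3/4}$.
\end{lemma}

\begin{proof}
By \eqref{e:int}, $v(e_n/2)\le C$. By \eqref{e:path}, we can pass from $e_n/2$ to $x$ along $\ell_x$ with at most $C(1+|\log d(x)|)$ applications of \eqref{e:H}. Each multiplies $v+1$ by at most $C$. Hence, for some constant $N>0$,
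\[
 v\le Cd^{-N}\qquad\text{in }\Omega\cap B_{4/5}.
\]
Put $\omega(y)=4/5-|y|$. It is enough to bound $\omega^Nv$ in $\Omega\cap B_{4/5}$. This function vanishes on the boundary of that set, so it attains its maximum at an interior point $x$. Fix $\eta\in(0,1)$ with $\theta(1-\eta)^{-N}<1$.

If $4d(x)\ge\eta\,\omega(x)$, then $\omega(x)^Nv(x)\le C$ by the last display. Otherwise $\omega\ge(1-\eta)\omega(x)$ on $B_{4d(x)}(x)$, and so $v\le(1-\eta)^{-N}v(x)$ in $\Omega\cap B_{4d(x)}(x)$. Lemma \ref{l:growth} then gives
\[
 v(x)\le\theta(1-\eta)^{-N}v(x)+C,
\]
whence $v(x)\le C$.
\end{proof}

\begin{theorem}\label{t:main}
Let $\Omega=\Omega_{L,R}$ satisfy \eqref{e:top}, with $L<M$ and $1\le R\le2$. Let $\alpha_1$ be the degree of $u_M$, and suppose that $2-\alpha_1+\gamma>0$. If $u,v\in\mathcal S^+(\Omega,d^\gamma)$ and $u(x^0)=v(x^0)=1$ at a point $x^0\in\Omega^\delta$, then
\[
 C^{-1}v\le u\le Cv\qquad\text{in }\Omega\cap B_{1/2},
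\]
where $C$ depends only on $n$, $M$, $M-L$, $\gamma$ and $\delta$.
\end{theorem}

\begin{proof}
Choose $\eps>0$ with $\alpha_1\eps\le1$ and $\alpha_1(1+\eps)\le2+\gamma$. In $\Omega\cap B_{3/4}$ we have $d\le1$, so Lemmas \ref{l:lower} and \ref{l:upper} give
\[
 4d\le Cu^\eps,\qquad d^{2+\gamma}\le Cu^{1+\eps},\qquad v\le C.
\]
For every $t\ge0$ we have $\Delta(v-tu)\ge\Delta v\ge-d^\gamma$. Lemma \ref{l:growth} therefore yields \eqref{e:step} with $r=4d$, and Lemma \ref{l:ind} gives $v\le Cu$ in $\Omega\cap B_{1/2}$. Exchanging $u$ and $v$ gives the other inequality.
\end{proof}

\begin{remark}\label{r:x0}
Every $x^0$ in the component of $\Omega$ containing $e_n/2$ is allowed. For $x^0\in B_{4/5}$ one can take $\delta=c(M)\dist(x^0,\partial\Omega)$, by \eqref{e:path}. This is the dependence stated in \cite{AS}, where the proof is written for $x^0\in B_{1/2}$. For $x^0$ close to $\partial B_1$ and $L$ large, a connecting path has to be assumed. Indeed, \eqref{e:top} allows the graph to leave $B_2$ above the annulus $\sqrt{15}/4<|x'|<1$ and so cut $x^0$ off from $B_{1/2}$.
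\end{remark}

\begin{remark}
For $x^0\in B_{4/5}$ the constant can be taken independent of $\gamma$. With the paths $\ell_x$ the whole proof takes place in $B_1$, where $d^\gamma\le d^{\alpha_1-2}$. We may therefore run it with the exponent $\alpha_1-2$ and with the wider cone $\C_{(L+M)/2}$, whose degree is smaller than $\alpha_1$.
\end{remark}

\section{Second-Order Elliptic Operators}\label{s:div}

We keep the domains of Section \ref{s:lip} and the assumption $\gamma>-1$, and consider
\[
 \LL u=(a^{ij}u_i)_j+b^iu_i+b^0u.
\]
The coefficients are measurable, $(a^{ij})$ need not be symmetric, and
\begin{equation}\label{e:coef}
\begin{gathered}
 \Lambda^{-1}|\xi|^2\le a^{ij}\xi_i\xi_j\le\Lambda|\xi|^2,\qquad|a^{ij}|\le\Lambda',\\
 \sum_{i=1}^n|b^i|\le\Lambda-1,\qquad 1-\Lambda\le b^0\le0.
\end{gathered}
\end{equation}
Equations are understood weakly, for continuous functions in $W^{1,2}_{\rm loc}(\Omega)$. The class $\mathcal S^+_\LL(\Omega,d^\gamma)$ is defined as before, with $\LL$ in place of $\Delta$.

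There is no longer a homogeneous solution to define $\alpha_1$. We call $\alpha>0$ a \emph{growth exponent} if there is $c_1>0$ such that
\begin{equation}\label{e:alpha}
 \sup_{\Omega_{L,1}\cap B_r}H\ge c_1r^\alpha H(e_n/2)\qquad\text{for }0<r\le1/4
\end{equation}
whenever $\LL$ satisfies \eqref{e:coef}, and $H\ge0$ solves $\LL H=0$ in a domain $\Omega_{L,1}$ and vanishes on its graph boundary. A Harnack chain along the $x_n$-axis shows that growth exponents exist. The exponent in \cite[Theorem 4.7]{AS} is by definition one of them, and we allow any. Constants may now depend also on $\Lambda$, $\Lambda'$, $\alpha$ and $c_1$.

Inequalities \eqref{e:H} and \eqref{e:WH} hold for $\LL$ by the same theorems of \cite{GT}, and hence so does \eqref{e:int}. The mean value inequality is replaced by the following case of \cite[Theorem 8.18]{GT}. If $\rho\le1$, $G$ is bounded, and $0\le V\in W^{1,2}(B_{4\rho})$ satisfies $\LL V\le\partial_nG$ in $B_{4\rho}$, then
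\begin{equation}\label{e:GT}
 \fint_{B_{2\rho}}V\le C\Big(\inf_{B_\rho}V+\rho\|G\|_\infty\Big).
\end{equation}

\begin{lemma}\label{l:growthL}
Lemmas \ref{l:growth} and \ref{l:upper} hold for $\LL$, with $\theta$ depending also on $\Lambda$ and $\Lambda'$.
\end{lemma}

\begin{proof}
Let $w$ and $x$ be as in Lemma \ref{l:growth}, and put
\[
 \rho=d(x),\qquad B=B_{4\rho}(x),\qquad m=\sup_{\Omega\cap B}w^+,\qquad f=d^\gamma\chi_{\Omega\cap B}.
\]
Then $f=\partial_nG$ for $G(y)=\int_{-\infty}^{y_n}f(y',t)\,dt$, and $0\le G\le C\rho^{1+\gamma}$ by \eqref{e:line}.

For $\sigma>0$, extend $W=(w-\sigma)^+$ by zero to $B$. It vanishes near $\Gamma\cap\overline B$, so $W\in W^{1,2}(B)$. Since $b^0\le0$ and the maximum of two subsolutions is a subsolution, $\LL W\ge-f$ in $B$. Thus $V=m-W$ is nonnegative, satisfies $\LL V\le\partial_nG$, and equals $m$ outside $\Omega$. By \eqref{e:density} and \eqref{e:GT},
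\[
 \mu m\le C\big(m-W(x)+\rho\|G\|_\infty\big).
\]
Letting $\sigma\to0$ proves Lemma \ref{l:growth} with $\theta=1-\mu/C$. The proof of Lemma \ref{l:upper} used the equation only through Lemma \ref{l:growth}, \eqref{e:H} and \eqref{e:int}, so it is unchanged.
\end{proof}

It remains to turn \eqref{e:alpha} into a pointwise bound for supersolutions.

\begin{lemma}\label{l:lowerL}
Let $\alpha$ be a growth exponent. If $u\in\mathcal S^+_\LL(\Omega,d^\gamma)$ and $u(x^0)=1$, then $u\ge cd^\alpha$ in $\Omega\cap B_{3/4}$.
\end{lemma}

\begin{proof}
Let $E=\overline{B_{1/8}(e_n/2)}$, and let $H$ solve
\[
 \LL H=0\ \text{ in }\Omega\setminus E,\qquad H=1\ \text{ on }E,\qquad H=0\ \text{ on }\partial\Omega.
\]
The set $\Omega\setminus E$ satisfies an exterior cone condition. So $H$ exists, is continuous on $\overline\Omega$, and has values in $[0,1]$; see \cite[Theorems 8.1, 8.3 and 8.27]{GT}. It is a supersolution in $\Omega$, being the limit of the supersolutions $\min\{H,1-\sigma\}$ as $\sigma\to0$. By \eqref{e:int} we have $u\ge c$ on $E$, and the maximum principle gives $u\ge cH$ in $\Omega$.

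Let $x\in\Omega\cap B_{3/4}$. By \eqref{e:int} we may assume that $h=h(x)<1/100$. Put $z=x-he_n$, so that $B_{1/50}(z)\subset B_{4/5}\setminus E$. Applying \eqref{e:WH} along chains that start in $E$, we find $H(x)>0$ and $H(z+e_n/100)\ge c$. Rescaling $B_{1/50}(z)$ to $B_1$ preserves \eqref{e:coef}, so \eqref{e:alpha} gives
\[
 \sup_{\Omega\cap B_r(z)}H\ge cr^\alpha\qquad\text{for }0<r\le1/200.
\]

Now let $\kappa=4(1+M)$ and
\[
 \widetilde H(y)=\frac{H\big(z+2h\,(y'/\kappa,\,y_n)\big)}{H(x)}.
\]
This is a nonnegative solution in a domain $\Omega_{1/4,1}$, which automatically satisfies \eqref{e:top}. Its operator has the same form, with bounds depending only on $n$, $\Lambda$, $\Lambda'$ and $M$. Moreover $\widetilde H$ vanishes on the graph, and $\widetilde H(e_n/2)=1$. By Lemma \ref{l:growthL}, the upper bound of Lemma \ref{l:upper} applies, so $\widetilde H\le C$ in $\Omega_{1/4,1}\cap B_{3/4}$. Therefore
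\[
 u(x)\ge cH(x)\ge c\sup_{\Omega\cap B_{h/\kappa}(z)}H\ge ch^\alpha\ge c\,d(x)^\alpha.\qedhere
\]
\end{proof}

\begin{theorem}\label{t:gen}
Let $\Omega=\Omega_{L,R}$ satisfy \eqref{e:top}, with $L<M$ and $1\le R\le2$, and let $\LL$ satisfy \eqref{e:coef}. Let $\alpha$ be a growth exponent, and suppose that $\gamma>-1$ and $2-\alpha+\gamma>0$. If $u,v\in\mathcal S^+_\LL(\Omega,d^\gamma)$ and $u(x^0)=v(x^0)=1$ at a point $x^0\in\Omega^\delta$, then
\[
 C^{-1}v\le u\le Cv\qquad\text{in }\Omega\cap B_{1/2},
\]
where $C$ depends only on $n$, $M$, $\Lambda$, $\Lambda'$, $\alpha$, $c_1$, $\gamma$ and $\delta$.
\end{theorem}

\begin{proof}
Choose $\eps>0$ with $\alpha\eps\le1$ and $\alpha(1+\eps)\le2+\gamma$. By Lemmas \ref{l:growthL} and \ref{l:lowerL}, we have $4d\le Cu^\eps$, $d^{2+\gamma}\le Cu^{1+\eps}$ and $v\le C$ in $\Omega\cap B_{3/4}$. Since $\LL(v-tu)\ge-d^\gamma$ for $t\ge0$, Lemma \ref{l:growthL} also gives \eqref{e:step} with $r=4d$. Apply Lemma \ref{l:ind}, and then exchange $u$ and $v$.
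\end{proof}

\begin{thebibliography}{99}

\bibitem{Ai} H. Aikawa, \emph{Boundary Harnack principle and Martin boundary for a uniform domain}, J. Math. Soc. Japan \textbf{53} (2001), 119--145.

\bibitem{AKS} M. Allen, D. Kriventsov, and H. Shahgholian, \emph{The inhomogeneous boundary Harnack principle for fully nonlinear and $p$-Laplace equations}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{40} (2023), 133--156.

\bibitem{AS} M. Allen and H. Shahgholian, \emph{A new boundary Harnack principle (equations with right hand side)}, Arch. Ration. Mech. Anal. \textbf{234} (2019), 1413--1444; arXiv:1811.12908.

\bibitem{An} A. Ancona, \emph{Principe de Harnack \`a la fronti\`ere et th\'eor\`eme de Fatou pour un op\'erateur elliptique dans un domaine lipschitzien}, Ann. Inst. Fourier \textbf{28} (1978), 169--213.

\bibitem{BB} R. F. Bass and K. Burdzy, \emph{A boundary Harnack principle in twisted H\"older domains}, Ann. of Math. \textbf{134} (1991), 253--276.

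\bibitem{CFMS} L. Caffarelli, E. Fabes, S. Mortola, and S. Salsa, \emph{Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. \textbf{30} (1981), 621--640.

\bibitem{Da} B. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. \textbf{65} (1977), 275--288.

\bibitem{DS} D. De Silva and O. Savin, \emph{A short proof of boundary Harnack principle}, J. Differential Equations \textbf{269} (2020), 2419--2429.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{Ha1} T. Hara, \emph{Boundary Harnack principle for abstract supersolutions on uniform domains}, arXiv:2611.01586 (2026).

\bibitem{Ha2} T. Hara, \emph{Boundary Harnack principle for $p$-harmonic functions on uniform domains}, arXiv:2612.00618 (2026).

\bibitem{RT} X. Ros-Oton and C. Torres-Latorre, \emph{New boundary Harnack inequalities with right hand side}, J. Differential Equations \textbf{288} (2021), 204--249.

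\bibitem{Sa} M. V. Safonov, \emph{Non-divergence elliptic equations of second order with unbounded drift}, Amer. Math. Soc. Transl. Ser. 2 \textbf{229} (2010), 211--232.

\bibitem{Wi} K.-O. Widman, \emph{Inequalities for the Green function and boundary continuity of the gradient of solutions of elliptic differential equations}, Math. Scand. \textbf{21} (1967), 17--37.

\bibitem{Wu} J.-M. G. Wu, \emph{Comparisons of kernel functions, boundary Harnack principle and relative Fatou theorem on Lipschitz domains}, Ann. Inst. Fourier \textbf{28} (1978), 147--167.

\end{thebibliography}
\end{document}
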